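\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\starconv}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

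\begin{document}

\title[The singular part in the relaxation of quasiconvex integrals]{On the singular part in the relaxation of quasiconvex integrals with superlinear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak* relaxation in $\BV$ of
\[
\F[u]:=\int_\Omega f(\nabla u)\,\dif x,\qquad u\colon\Omega\subset\R^n\to\R^N,
\]
where $f$ is quasiconvex and $|A|\leq f(A)\leq M(1+|A|^q)$. For $q=1$ the energy of the singular part of $Du$ is given by the recession function of $f$. We show that for every $q>1$ this formula fails even as a lower bound, whenever $N,n\geq2$ and $(N,n)\neq(2,2)$, and that no other density can take the place of the recession function. On the other hand, the lower bound holds for every non-negative quasiconvex integrand that grows at most like $|A|\log^\gamma|A|$ with $\gamma<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

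Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $N,n\geq2$, and let $f\colon\R^{N\times n}\to[0,\infty)$ be a quasiconvex integrand with
\begin{equation}\label{eq:q-growth}
f(A)\leq M(1+|A|^q),\qquad A\in\R^{N\times n},
\end{equation}
for some $q\geq1$. If $f$ is only known to grow linearly from below, then minimizing sequences for
\[
\F[u,\Omega]:=\int_\Omega f(\nabla u)\,\dif x
\]
are merely bounded in $\WW^{1,1}$, and their limits have to be sought in $\BV(\Omega;\R^N)$. Following Lebesgue, Serrin and Marcellini~\cite{Marcellini86}, one assigns to such a limit the relaxed energy
\begin{equation}\label{eq:relaxation}
\F_*[u,\Omega]:=\inf\Bigl\{\liminf_{h\to\infty}\F[u_h,\Omega]:\ (u_h)\subset\WW^{1,q}_{\mathrm{loc}}(\Omega;\R^N),\ u_h\starconv u\text{ in }\BV\Bigr\}.
\end{equation}
The natural candidate for its value is
\begin{equation}\label{eq:extension}
\overline{\F}[u,\Omega]:=\int_\Omega f(\nabla u)\,\dif x+\int_\Omega f^\infty\Bigl(\frac{\dif D^su}{\dif|D^su|}\Bigr)\,\dif|D^su|.
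\end{equation}
Here $Du=\nabla u\,\mathcal{L}^n+D^su$ is the Lebesgue decomposition of the derivative, and
\[
f^\infty(A):=\limsup_{s\to\infty}\frac{f(sA)}{s}\in[0,\infty]
\]
is the recession function. For $q=1$ the identity $\F_*=\overline{\F}$ is the theorem of Ambrosio and Dal Maso~\cite{AmbrosioDalMaso92} and of Fonseca and M\"uller~\cite{FonsecaMuller93}. For convex $f$ the lower bound
\begin{equation}\label{eq:lower-bound}
\F_*[u,\Omega]\geq\overline{\F}[u,\Omega],\qquad u\in\BV(\Omega;\R^N),
\end{equation}
needs no growth condition at all; see~\cite{GoffmanSerrin64}, and~\cite{BeckGmeinederSchaffner26} for a recent treatment.

For quasiconvex integrands and $q>1$, the range in which the relaxation is well behaved is $q<n/(n-1)$, see~\cite{AcerbiDalMaso94,FonsecaMaly97,BouchitteFonsecaMaly98}. In this range Kristensen~\cite{Kristensen98} proved in 1998 that $\F_*$ dominates the first integral in~\eqref{eq:extension}; a related result for $q<2$ is in~\cite{Soneji13}. Soneji~\cite{Soneji14} obtained the full inequality~\eqref{eq:lower-bound} for $q<n/(n-1)$ if $f^\infty$ is finite on the matrices $u(y)\otimes\nu$, for almost all $y\in\Omega$ and all $\nu\in\R^n$. He also showed that finiteness of $f^\infty$ on all rank-one matrices forces a subquadratic quasiconvex integrand to have linear growth~\cite{SonejiGrowth}. So this hypothesis cannot hold for all $u$ outside the classical case. Whether~\eqref{eq:lower-bound} is true without it has, to our knowledge, remained open; see Section~1.1 of~\cite{SonejiGrowth} for a discussion of the difficulty. The partial regularity theory of Gmeineder and Kristensen~\cite{GmeinederKristensen24} for these functionals was developed without any formula for the relaxed energy.

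Our first result answers the question in the negative, with one integrand that serves for all $q>1$.

\begin{theorem}\label{thm:main}
Let $N,n\geq2$ and $(N,n)\neq(2,2)$. There exist a quasiconvex function $f\colon\R^{N\times n}\to[0,\infty)$ and a map $u\in\BV(\Omega;\R^N)$ with the following properties:
\begin{enumerate}
\item for every $\gamma>1/2$ there is a constant $M_\gamma$ such that
\begin{equation}\label{eq:growth}
|A|\leq f(A)\leq M_\gamma(1+|A|)\exp\bigl(\log^\gamma(1+|A|)\bigr),\qquad A\in\R^{N\times n};
\end{equation}
\item $f^\infty(A)=\infty$ for every matrix $A$ of rank one;
\item $D^su=(e_1\otimes e_1)|D^su|\neq0$, and $u$ is the weak* limit of Lipschitz maps $u_h$ with $\sup_h\F[u_h,\Omega]<\infty$.
\end{enumerate}
In particular, for every $q>1$ the bound~\eqref{eq:q-growth} holds and $\F_*[u,\Omega]<\infty=\overline{\F}[u,\Omega]$.
\end{theorem}

The formula~\eqref{eq:extension} cannot be repaired by a different choice of densities.

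\begin{corollary}\label{cor:no-representation}
Let $f$ be the integrand of Theorem~\ref{thm:main} and let $q>1$. There are no Borel functions $f_1,f_2\colon\R^{N\times n}\to[0,\infty]$ such that
\[
\F_*[v,\Omega]=\int_\Omega f_1(\nabla v)\,\dif x+\int_\Omega f_2\Bigl(\frac{\dif D^sv}{\dif|D^sv|}\Bigr)\,\dif|D^sv|\qquad\text{for all }v\in\BV(\Omega;\R^N).
\]
\end{corollary}

Nor does it help to assume that $f^\infty$ is finite in the directions which occur in $D^su$.

\begin{theorem}\label{thm:finite}
Let $N\geq3$, $n\geq2$ and $N+n\geq6$. There exist a quasiconvex function $f$ satisfying~\eqref{eq:growth} for every $\gamma>1/2$, with $f^\infty(e_1\otimes\nu)=2|\nu|$ for all $\nu\in\R^n$, and a map $u\in\BV(\Omega;\R^N)$ with $D^su=(e_1\otimes e_1)|D^su|\neq0$, such that for every $q>1$
\[
\F_*[u,\Omega]\leq\overline{\F}[u,\Omega]-|D^su|(\Omega)<\infty.
\]
\end{theorem}

Counterexamples below the growth exponent are usually built from determinants. These are not available here, since a polyconvex function of subquadratic growth is convex. Instead, we use a staircase laminate, a device going back to Faraco~\cite{Faraco03} (see also~\cite{ContiFaracoMaggi05}). Its mass concentrates on matrices $A_k$ whose directions tend to $e_1\otimes e_1$, while their distance from the ray through $e_1\otimes e_1$ tends to infinity. A Lipschitz integrand cannot distinguish these matrices from the ray to leading order. We construct a quasiconvex integrand of barely superlinear growth that does.

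Our last result shows that linear growth is nevertheless not the borderline for~\eqref{eq:lower-bound}. It requires no assumption on the recession function.

\begin{theorem}\label{thm:lsc}
Let $N,n\geq2$ and let $f\colon\R^{N\times n}\to[0,\infty)$ be a quasiconvex function such that
\begin{equation}\label{eq:log-growth}
f(A)\leq M(1+|A|)\log^\gamma(\mathrm{e}+|A|),\qquad A\in\R^{N\times n},
\end{equation}
for some $M>0$ and $0\leq\gamma<1/2$. Then~\eqref{eq:lower-bound} holds for every choice of $q>1$ in~\eqref{eq:relaxation}.
\end{theorem}

In the blow-up argument of~\cite{AmbrosioDalMaso92} an error that tends to zero, at an unknown rate, is multiplied by the Lipschitz constant of $f$. Under~\eqref{eq:log-growth} this constant diverges along the blow-up. We therefore prove that at almost every singular point there are scales at which $u$ is one-directional up to an error of order $(\log T)^{-1/2+o(1)}$, where $T$ is the mean density of $|Du|$ at that scale.

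\begin{remark}
We do not know whether~\eqref{eq:lower-bound} holds for $N=n=2$ and $1<q<2$, nor where exactly between~\eqref{eq:log-growth} and~\eqref{eq:growth} it breaks down in the other dimensions. Theorem~\ref{thm:lsc} makes no claim about the opposite inequality $\F_*\leq\overline{\F}$.
\end{remark}

\section{Preliminaries}

All norms of vectors and matrices are Euclidean, and $\br{X}:=(1+|X|^2)^{1/2}$. The segment joining $A$ and $B$ is $[A,B]$. We denote by $\eta_\rho$ a standard radial mollifier supported in $B(0,\rho)$. The constant $C$ may change from line to line.

\subsection{Measure theory}

We write $|E|$ for the Lebesgue measure of a set and $\|\mu\|$ for the total mass of $|\mu|$. If $m$ is a positive and $\mu$ a vector-valued Radon measure, then by the Besicovitch differentiation theorem (Theorem~2.22 and Corollary~2.23 in~\cite{AmbrosioFuscoPallara00}),
\begin{equation}\label{eq:besicovitch}
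\Bigl|\mu-\frac{\dif\mu}{\dif m}(x_0)\,m\Bigr|(B(x_0,r))=o\bigl(m(B(x_0,r))\bigr)\quad\text{as }r\downarrow0,\text{ for $m$-a.e.\ }x_0.
\end{equation}

By a \emph{grid} we mean one of the $3^n$ shifted dyadic systems
\[
\bigl\{2^k\bigl([0,1)^n+z+(-1)^k\alpha\bigr):\ k\in\mathbb{Z},\ z\in\mathbb{Z}^n\bigr\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}^n.
\]
Two cubes of one grid are nested or disjoint. Every ball of radius $r$ lies in a cube of some grid with side length at most $Cr$, see~\cite{HytonenLaceyPerez13}.

Let $\mathcal{T}$ be a linear combination of the operators $\partial_i\partial_k\Delta^{-1}$ with bounded coefficients. For $\varphi\in\CC_c^\infty(\R^n)$ and $s>0$ we have the Calder\'on--Zygmund estimate
\begin{equation}\label{eq:weak-type}
|\{|\mathcal{T}\varphi|>s\}|\leq Cs^{-1}\|\varphi\|_{\LL^1}.
\end{equation}
If moreover $\varphi$ has mean zero and is supported in $B(c,d)$, then
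\begin{equation}\label{eq:tail}
\int_{\R^n\setminus B(c,Kd)}|\mathcal{T}\varphi|\,\dif y\leq CK^{-1}\|\varphi\|_{\LL^1},\qquad K\geq2,
\end{equation}
because the gradient of the kernel is $O(|y|^{-n-1})$. See Chapter~II of~\cite{Stein70}.

\subsection{Function spaces}

Our reference for $\BV$ is~\cite{AmbrosioFuscoPallara00}. A sequence converges weakly* in $\BV(\Omega;\R^N)$ if and only if it converges in $\LL^1$ and its derivatives have bounded mass. If two $\BV$ maps agree on a Borel set, then their approximate gradients agree almost everywhere on that set. At $|D^su|$-almost every $x_0$ we have $r^{-n}|Du|(B(x_0,r))\to\infty$ as $r\downarrow0$, and by Alberti's theorem~\cite{Alberti93} the matrix $\frac{\dif Du}{\dif|Du|}(x_0)=\frac{\dif D^su}{\dif|D^su|}(x_0)$ has rank one.

\subsection{Generalized convexity}

A continuous function $f\colon\R^{N\times n}\to\R$ is \emph{quasiconvex} if
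\[
|Q|f(A)\leq\int_Qf(A+\nabla\varphi)\,\dif x
\]
for all matrices $A$, all cubes $Q$ and all $\varphi\in\CC_c^\infty(Q;\R^N)$. The inequality then holds for all $Q$-periodic Lipschitz maps $\varphi$, and $f$ is convex along rank-one lines~\cite{Dacorogna08}. In particular,
\begin{equation}\label{eq:monotone}
\frac{f(sA)-f(0)}{s}\uparrow f^\infty(A)\quad\text{as }s\uparrow\infty,\qquad\text{if }\operatorname{rank}A\leq1.
\end{equation}
Sums, maxima and locally uniform limits of quasiconvex functions are quasiconvex.

A function $g(t,Y)$ of $t\in\R$ and $Y\in\R^2$ is \emph{biconvex} if it is convex in $t$ for fixed $Y$ and convex in $Y$ for fixed $t$. Biconvex and quasiconvex functions are convex in each scalar variable, so by Lemma~2.2 in~\cite{BallKirchheimKristensen00} they satisfy
\begin{equation}\label{eq:lipschitz}
\operatorname{Lip}(g;B(X,r))\leq Cr^{-1}\sup_{B(X,2r)}|g|.
\end{equation}

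\begin{definition}
Let $\mathcal{W}$ be the class of non-decreasing functions $\omega\colon[0,\infty)\to[1,\infty)$ such that $\omega(s)\exp(-\log^\gamma(1+s))$ is bounded for every $\gamma>1/2$. A function $g$ has \emph{almost linear growth} if $|g(X)|\leq\br{X}\omega(\br{X})$ for some $\omega\in\mathcal{W}$.
\end{definition}

The class $\mathcal{W}$ is closed under sums, products and dilations of the argument, and each of its members is dominated by a smooth member.

We shall realize laminates by means of the following standard fact, which is contained in Lemma~3.11 of~\cite{Dacorogna08}.

\begin{lemma}[Simple laminates]\label{lem:laminate}
Let $U\subset\R^n$ be open and bounded, and let $A=\alpha B+(1-\alpha)B'$ with $\alpha\in(0,1)$ and $\operatorname{rank}(B-B')=1$. For every $\varepsilon>0$ there are a Lipschitz map $\varphi\colon\R^n\to\R^N$ vanishing outside $U$ and an open set $U'\subset U$ such that
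\[
|\varphi|\leq\varepsilon,\qquad\dist(A+\nabla\varphi,[B,B'])\leq\varepsilon\ \text{ a.e.},\qquad A+\nabla\varphi=B\ \text{ in }U',
\]
and $\bigl||U'|-\alpha|U|\bigr|\leq\varepsilon$.
\end{lemma}

\subsection{Functionals}

The absolutely continuous part of the relaxed energy is covered by the following result.

\begin{theorem}[Kristensen~\cite{Kristensen98}]\label{thm:kristensen}
Let $f\geq0$ be quasiconvex and satisfy~\eqref{eq:q-growth} with $1\leq q<n/(n-1)$. Then $\F_*[u,\Omega]\geq\int_\Omega f(\nabla u)\,\dif x$ for every $u\in\BV(\Omega;\R^N)$.
\end{theorem}

All integrands below satisfy~\eqref{eq:q-growth} for every $q>1$. Since decreasing $q$ in~\eqref{eq:relaxation} can only decrease $\F_*$, the conclusion of Theorem~\ref{thm:kristensen} holds for them whichever $q>1$ is used.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}}

The construction has three parts. In Proposition~\ref{prop:biconvex} we write down a staircase in $\R\times\R^2$ and a biconvex function that is non-positive on the staircase and superlinear along the first axis. Proposition~\ref{prop:extension} turns any biconvex function of almost linear growth into a quasiconvex one, at the price of an error of linear growth. In Lemma~\ref{lem:staircase} the staircase is realized by gradients. A parameter $\kappa\in\{0,1\}$ lets us treat both theorems together: $\kappa=0$ leads to Theorem~\ref{thm:main} and $\kappa=1$ to Theorem~\ref{thm:finite}.

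We begin with the staircase. Put $T_k:=1!\,2!\cdots k!$ and, for $k\geq10$,
\[
a_k:=T_{k-3},\qquad H_k:=(k!)^3,\qquad b_k:=\kappa\,2^kT_k.
\]
Points of $\R\times\R^2$ are written as $\xi=(t,Y)$. Let $y_k(Y):=Y_1$ for odd $k$ and $y_k(Y):=Y_2$ for even $k$, and define $Y^k,\hat Y^k\in\R^2$ by
\[
y_k(Y^k)=y_k(\hat Y^k)=a_k,\qquad y_{k+1}(Y^k)=a_{k+1},\qquad y_{k+1}(\hat Y^k)=-k^2a_{k+1}.
\]
For $k\geq12$ let
\[
\alpha_k:=1-\frac{a_{k+1}-a_{k-1}}{(1+k^2)a_{k+1}},\qquad
\beta_k:=\frac{T_k}{T_{k+1}}\cdot\begin{cases}1-k^{-2}&\text{if }\kappa=0,\\ 1/2&\text{if }\kappa=1,\end{cases}
\]
and $\tau_k:=(T_k-\beta_kT_{k+1})/(1-\beta_k)$. For both values of $\kappa$,
\begin{equation}\label{eq:parameters}
1-k^{-2}\leq\alpha_k<1,\qquad T_{k-1}<\tau_k<T_k,\qquad b_k=\beta_kb_{k+1}.
\end{equation}
The nodes of the staircase are
\[
A_k:=(T_k,Y^{k-1}),\qquad\hat A_k:=(T_k,\hat Y^k),\qquad B_k:=(T_k,Y^k),\qquad\hat B_k:=(\tau_k,Y^k).
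\]
They all lie in the set $\{t\geq\max(1,|Y|)\}$. Since $y_{k-1}=y_{k+1}$, they satisfy
\begin{equation}\label{eq:splitting}
A_k=\alpha_kB_k+(1-\alpha_k)\hat A_k,\qquad B_k=\beta_kA_{k+1}+(1-\beta_k)\hat B_k.
\end{equation}
The first splitting changes only $Y$ and the second only $t$. During the first one a coordinate of $Y$ passes through zero, while the other coordinate keeps the segment away from the $t$-axis. This is why $Y$ needs two components, and why $2\times2$ matrices are excluded.

\begin{proposition}\label{prop:biconvex}
There is a biconvex function $g\colon\R\times\R^2\to\R$ of almost linear growth such that
\begin{enumerate}
\item $g\leq-b_k$ at $A_k$, $\hat A_k$ and $B_k$, and $g(\hat B_k)\leq0$, for all $k\geq12$;
\item $g(T_k,0)/T_k\to\infty$ as $k\to\infty$;
\item $g(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$ within the half-space $\{t\leq0\}$.
\end{enumerate}
\end{proposition}

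\begin{proof}
For $j\geq10$ define
\[
L_j(Y):=H_jT_j\Bigl(1-\frac{y_j(Y)}{a_j}\Bigr)-b_j,\qquad
p_j(t,Y):=\frac{(T_{j+1}-t)L_j(Y)+(t-T_j)L_{j+1}(Y)}{T_{j+1}-T_j}.
\]
Each $p_j$ is affine in $t$ and affine in $Y$, and $p_j=p_{j+1}=L_{j+1}$ on $\{t=T_{j+1}\}$. For $t>0$ call an index $j\geq10$ \emph{admissible} if $T_{j+1}\geq t$, and set
\[
g_0(t,Y):=\sup\{p_j(t,Y):\ j\text{ admissible}\}.
\]

\textit{Step 1.} We first estimate the functions $p_j$. We claim that
\begin{equation}\label{eq:negative}
p_j(t,Y)\leq-2^jT_j\qquad\text{if}\quad0<t\leq\frac{T_j}{2},\quad y_j(Y)\geq-j^2a_j,\quad y_{j+1}(Y)\leq\frac{a_{j+1}}{4}.
\end{equation}
Indeed, under these conditions
\[
L_j(Y)\leq(1+j^2)H_jT_j\leq\tfrac18H_{j+1}T_j,\qquad L_{j+1}(Y)\geq\tfrac12H_{j+1}T_{j+1}.
\]
The numerator of $p_j$ is therefore at most $(\frac18-\frac14)H_{j+1}T_jT_{j+1}$, and $p_j\leq-\frac18H_{j+1}T_j\leq-2^jT_j$.

The conditions in~\eqref{eq:negative} hold whenever $t>0$ and $|\xi|\leq a_j$. Hence the supremum defining $g_0$ locally involves only finitely many indices. If instead $|\xi|\geq a_j$ and $j$ is admissible, then
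\begin{equation}\label{eq:p-bound}
|p_j(\xi)|\leq C\,\frac{H_{j+1}T_{j+1}}{a_j}|\xi|\leq C((j+1)!)^7|\xi|.
\end{equation}
Let $\omega_0(s):=((j+1)!)^7$ for $a_j\leq s<a_{j+1}$ and $\omega_0(s):=1$ for $s<a_{10}$. Since $\log a_j\geq j^2/C$ and $\log((j+1)!)\leq Cj\log j$, we have $\omega_0\in\mathcal{W}$. By~\eqref{eq:negative} and~\eqref{eq:p-bound}, $g_0(\xi)\leq C|\xi|\omega_0(|\xi|)$. For a lower bound we use the smallest admissible $j$. Either $j=10$, or $|\xi|>T_j>a_j$ and~\eqref{eq:p-bound} applies. Altogether,
\begin{equation}\label{eq:g0-growth}
|g_0(\xi)|\leq C\br{\xi}\omega_0(\br{\xi})\qquad\text{for }t>0.
\end{equation}

\textit{Step 2.} Next we show that $g_0$ is biconvex on $\{t>0\}$. Convexity in $Y$ is clear, and so is local convexity in $t$ away from the points $T_{k+1}$, $k\geq10$, where the index $k$ ceases to be admissible. Fix $Y$ and write $p_k-p_{k+1}=c\,(T_{k+1}-t)$ with $c=c(Y)$. For $T_k<t<T_{k+2}$ we then have
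\[
g_0=\max\Bigl\{p_{k+1}+c^+(T_{k+1}-t)^+,\ \sup_{j\geq k+2}p_j\Bigr\},
\]
which is convex in $t$.

\textit{Step 3.} We now evaluate $g_0$ at the nodes with index $k\geq12$. At each of them the admissible indices are those with $j\geq k-1$. At these nodes $t\leq T_k$, and both coordinates of $Y$ lie in $[-k^2a_{k+1},a_{k+1}]$. Thus~\eqref{eq:negative} gives $p_j\leq-2^jT_j\leq-b_k$ for all $j\geq k+1$, and only $p_{k-1}$ and $p_k$ remain.

At $A_k$, $\hat A_k$ and $B_k$ we have $t=T_k$ and $y_k(Y)=a_k$, so $p_{k-1}=p_k=L_k=-b_k$. The value $p_{k-1}(\hat B_k)$ is a convex combination of $L_k(Y^k)=-b_k$ and $L_{k-1}(Y^k)$, and the latter is negative since $y_{k-1}(Y^k)=a_{k+1}>a_{k-1}$. Finally, $p_k(B_k)=-b_k$ and $p_k(A_{k+1})=-b_{k+1}$, so~\eqref{eq:parameters} and~\eqref{eq:splitting} yield $p_k(\hat B_k)=0$. This proves~(1) for $g_0$. Property~(2) for $g_0$ follows from $g_0(T_k,0)\geq L_k(0)\geq(H_k-2^k)T_k$.

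\textit{Step 4.} It remains to pass to the whole space. Let $\chi(\xi):=\chi_0(t/\br{\xi})$, where $\chi_0\colon\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac13,\infty)$. We extend $\chi g_0$ by zero to $\{t\leq0\}$. The derivatives of $\chi$ are supported in
\[
S:=\bigl\{\tfrac14\br{\xi}\leq t\leq\tfrac13\br{\xi}\bigr\}
\]
and satisfy $|D^i\chi|\leq C\br{\xi}^{-i}$ for $i=1,2$. By~\eqref{eq:lipschitz} and~\eqref{eq:g0-growth}, $|Dg_0|\leq C\omega_0(2\br{\xi})$ almost everywhere on $S$. Let $e$ be a unit vector in $\R\times\{0\}$ or in $\{0\}\times\R^2$. As $\chi\,\partial_e^2g_0\geq0$, the product rule gives
\[
\partial_e^2(\chi g_0)\geq-\frac{\omega_1(\br{\xi})}{\br{\xi}}\,\mathbf{1}_S
\]
in the sense of distributions, for a smooth and unbounded $\omega_1\in\mathcal{W}$. Define
\[
\Pi(\xi):=16\int_0^{(\br{\xi}-2t)^+}\omega_1(3s)\,\dif s.
\]
This is a convex function of almost linear growth. On $S$ we have $\br{\xi}-2t\geq\br{\xi}/3$ and
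\[
\partial_e^2\br{\xi}=\frac{1}{\br{\xi}}\Bigl(1-\frac{(\xi\cdot e)^2}{\br{\xi}^2}\Bigr)\geq\frac{1}{16\br{\xi}},
\]
so $\partial_e^2\Pi\geq\omega_1(\br{\xi})/\br{\xi}$ there. Hence $g:=\chi g_0+\Pi$ is biconvex, and it has almost linear growth. On $\{t\geq\max(1,|Y|)\}$ we have $\br{\xi}\leq2t$ and thus $g=g_0$, which gives~(1) and~(2). On $\{t\leq0\}$ we have $g=\Pi$, which gives~(3).
\end{proof}

To patch functions together in matrix space we need a sufficient condition for quasiconvexity that is local. The following one comes from monotonicity along the heat flow, the argument used by Bruno and Pasqualotto for the Dacorogna--Marcellini energy (Lemma~3 in~\cite{BrunoPasqualotto26}).

\begin{lemma}\label{lem:heat}
Let $F\colon\R^{N\times n}\to\R$ be continuous. Suppose that $x\mapsto F(\nabla w(x))$ is subharmonic for every polynomial map $w\colon\R^n\to\R^N$ of degree at most two. Then $F$ is quasiconvex.
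\end{lemma}

\begin{proof}
The hypothesis is inherited by translates of $F$, hence by $F*\eta_\rho$, so we may assume that $F$ is smooth. Applying it to Taylor polynomials shows that
\[
\sum_{i=1}^nD^2F(\nabla w)[\partial_i\nabla w,\partial_i\nabla w]\geq0
\]
for every smooth map $w$. Given $\varphi\in\CC_c^\infty(Q;\R^N)$, let $\varphi_s$, $s\geq0$, be the $Q$-periodic solution of the heat equation with initial value $\varphi$. Integration by parts yields
\[
\frac{\dif}{\dif s}\int_QF(A+\nabla\varphi_s)\,\dif x=-\int_Q\sum_{i=1}^nD^2F(A+\nabla\varphi_s)[\partial_i\nabla\varphi_s,\partial_i\nabla\varphi_s]\,\dif x\leq0.
\]
Since $\nabla\varphi_s\to0$ uniformly as $s\to\infty$, the assertion follows.
\end{proof}

For $N,n\geq2$ with $(N,n)\neq(2,2)$ we write matrices $A\in\R^{N\times n}$ as $A=(\xi,Z)=(t,Y,Z)$, where
\[
t:=A_{11},\qquad Y:=\begin{cases}(A_{22},A_{32})&\text{if }N\geq3,\\ (A_{22},A_{23})&\text{if }N=2,\end{cases}
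\]
and $Z$ collects all other entries. We identify $\xi$ with the matrix $(\xi,0)$. It has rank one if and only if exactly one of $t$ and $Y$ is non-zero, so both splittings in~\eqref{eq:splitting} are in rank-one directions.

The next result is in the spirit of M\"uller's theorem on diagonal matrices~\cite{Muller99}, but keeps track of the growth at infinity. The gluing by maxima in its proof is Richberg's technique~\cite{Richberg68}.

\begin{proposition}[Quasiconvex extension]\label{prop:extension}
Let $g\colon\R\times\R^2\to\R$ be biconvex with almost linear growth. Then there is a quasiconvex function $F\colon\R^{N\times n}\to\R$ of almost linear growth such that
\[
F(\xi,0)\leq g(\xi)+C\br{\xi}\qquad\text{and}\qquad F(\xi,Z)\geq g(\xi)+\Theta(Z),
\]
where $\Theta\geq0$ and $\Theta(Z)/|Z|\to\infty$ as $|Z|\to\infty$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We first replace $g$ by a function that is locally a maximum of smooth functions. For $k\geq0$ let
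\[
\Lambda_k:=1+\operatorname{Lip}(g;B(0,2^{k+3})),\qquad\varepsilon_k:=\frac{2^k}{(k+1)^2},\qquad g_k:=g*\eta_{\varepsilon_k/\Lambda_k}.
\]
The function $g_k$ is smooth and biconvex, and
\begin{equation}\label{eq:mollified}
|g_k-g|\leq\varepsilon_k,\qquad|D^2g_k|\leq C\Lambda_k^2/\varepsilon_k\qquad\text{on }\{|\xi|\leq2^{k+2}\}.
\end{equation}
Choose $\psi\in\CC_c^\infty((\frac12,4);[0,1])$ with $\psi=1$ on $[1,2]$, and put
\[
S_k:=\{A:\ 2^{k-1}<\br{A}<2^{k+2}\},\qquad G_k(A):=g_k(\xi)+4\varepsilon_k\psi(2^{-k}\br{A}).
\]
Define $G(A):=\max\{G_k(A):\ A\in S_k\}$. For every $A$ there is a $k\geq0$ with $2^{-k}\br{A}\in[1,2]$, so
\begin{equation}\label{eq:G-bounds}
g(\xi)\leq G(A)\leq g(\xi)+10\br{A}.
\end{equation}
If $A\in\partial S_k$, then $2^{-j}\br{A}\in[1,2]$ for $j=k+1$ or for $j=k-1\geq0$. As $\varepsilon_j\geq\varepsilon_k/2$,
\[
G_j(A)\geq g(\xi)+3\varepsilon_j>g(\xi)+\varepsilon_k\geq G_k(A).
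\]
Hence $G_k$ does not contribute to the maximum near $\partial S_k$. Consequently, in a neighborhood of any matrix $A_0$ the function $G$ is the maximum of those finitely many $G_k$ for which $A_0\in S_k$. In particular, $G$ is continuous.

\textit{Step 2.} Let $w$ be a polynomial map of degree at most two and write $\nabla w=(t,Y,Z)$. For $i\geq2$ we have $\partial_it=\partial_1(\partial_iw^1)$, and $\partial_iw^1$ is an entry of $Z$. Each component of $Y$ has the form $\partial_iw^l$ with $i,l\geq2$. Its derivative $\partial_1\partial_iw^l=\partial_i(\partial_1w^l)$ is again a derivative of an entry of $Z$. Therefore
\[
|\partial_1Y|^2+\sum_{i\geq2}|\partial_it|^2\leq|\nabla Z|^2,\qquad\text{and so}\qquad\sum_{i=1}^n|\partial_it|\,|\partial_iY|\leq|\nabla^2w|\,|\nabla Z|.
\]
By biconvexity, only the mixed derivatives of $g_k$ can contribute negatively to the Laplacian of $g_k(t,Y)$. With $K_k:=(k+1)^6\Lambda_k^4$, we infer from~\eqref{eq:mollified} and Young's inequality that on $\{\nabla w\in S_k\}$,
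\begin{align}
\Delta\bigl(G_k(\nabla w)\bigr)
&\geq-C2^{-k}\bigl((k+1)^2\Lambda_k^2|\nabla^2w|\,|\nabla Z|+(k+1)^{-2}|\nabla^2w|^2\bigr)\notag\\
&\geq-C2^{-k}\bigl((k+1)^{-2}|\nabla^2w|^2+K_k|\nabla Z|^2\bigr),\label{eq:defect}
\end{align}
where $C$ does not depend on $k$.

\textit{Step 3.} We compensate for~\eqref{eq:defect} with the convex functions $V_k(X):=(4^k+|X|^2)^{1/2}-2^k$. They satisfy
\[
0\leq V_k(X)\leq|X|\min(1,2^{-k}|X|),\qquad D^2V_k\geq C^{-1}2^{-k}\,\mathrm{Id}\quad\text{on }\{|X|\leq2^{k+2}\}.
\]
For a constant $\Gamma\geq1$ let
\[
\Theta(Z):=\Gamma\sum_{k\geq0}K_kV_k(Z),\qquad F(A):=G(A)+\Gamma\sum_{k\geq0}\frac{V_k(A)}{(k+1)^2}+\Theta(Z).
\]
The middle term of $F$ lies between $0$ and $2\Gamma|A|$. By~\eqref{eq:lipschitz}, $K_k\leq C_\gamma\exp(k^\gamma)$ for every $\gamma\in(\frac12,1)$. Since $(j+i)^\gamma\leq j^\gamma+i^\gamma$, for $|Z|\leq2^j$ we get
\[
\Theta(Z)\leq\Gamma C_\gamma|Z|\exp(j^\gamma)\Bigl(j+1+\sum_{i\geq1}2^{-i}\exp(i^\gamma)\Bigr).
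\]
Thus $\Theta$, and with it $F$, has almost linear growth. Moreover, $\Theta(Z)/|Z|\to\infty$ because $\sum_kK_k=\infty$. The two inequalities in the statement now follow from~\eqref{eq:G-bounds}.

The function $W:=F-G$ is a sum of convex functions. If $\Gamma$ is large, then for every $k$ the two summands with index $k$ outweigh the right-hand side of~\eqref{eq:defect}. Hence $(G_k+W)(\nabla w)$ is subharmonic on $\{\nabla w\in S_k\}$. By Step~1, $F(\nabla w)$ is locally a finite maximum of subharmonic functions, and Lemma~\ref{lem:heat} shows that $F$ is quasiconvex.
\end{proof}

The last ingredient passes from matrices to maps.

\begin{lemma}\label{lem:staircase}
Let $f\geq0$ be quasiconvex with almost linear growth. For $k\geq12$ let $A_k,\hat A_k,B_k,\hat B_k\in\R^{N\times n}$ and $\alpha_k,\beta_k\in(0,1)$ satisfy~\eqref{eq:splitting}, with $B_k-\hat A_k$ and $A_{k+1}-\hat B_k$ of rank one. Assume that
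\begin{enumerate}
\item there is a linear function $\ell$ such that $f(A)+|A|\leq\ell(A)$ for all these matrices $A$;
\item the numbers $\pi_k:=\prod_{12\leq j<k}\alpha_j\beta_j$ satisfy $\pi_k\to0$ and $\pi_kA_k\to c\,e_1\otimes e_1$ for some $c>0$.
\end{enumerate}
Then there are Lipschitz maps $u_k\starconv u$ in $\BV(\Omega;\R^N)$ such that $D^su=(e_1\otimes e_1)|D^su|\neq0$ and
\begin{equation}\label{eq:energy}
\limsup_{k\to\infty}\F[u_k,\Omega]\leq\int_\Omega f(\nabla u)\,\dif x+|D^su|(\Omega)\limsup_{k\to\infty}\frac{f(A_k)}{|A_k|}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of all segments $[B_k,\hat A_k]$ and $[A_{k+1},\hat B_k]$. By rank-one convexity the inequality in~(1) holds on $\Sigma$. By~\eqref{eq:lipschitz} we have $\operatorname{Lip}(f;B(A,2))\leq C\br{A}$, and therefore
\begin{equation}\label{eq:near-staircase}
f(A)+|A|\leq C\ell(A)+C'\qquad\text{whenever }\dist(A,\Sigma)\leq1.
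\end{equation}

Start with $u_{12}(x):=A_{12}x$ and a ball $\Omega_{12}\Subset\Omega$. Suppose that $\nabla u_k=A_k$ on an open set $\Omega_k$. Apply Lemma~\ref{lem:laminate} in $\Omega_k$ to the first splitting in~\eqref{eq:splitting}. Then apply it to the second splitting, in the resulting open set where the gradient is $B_k$. This gives a Lipschitz map $u_{k+1}$, equal to $u_k$ outside $\Omega_k$, and an open set $\Omega_{k+1}\subset\Omega_k$ on which $\nabla u_{k+1}=A_{k+1}$. We can arrange that
\[
|u_{k+1}-u_k|\leq2^{-k},\qquad\dist(\nabla u_{k+1},\Sigma)\leq1\ \text{ a.e.},\qquad\Bigl|\frac{|\Omega_{k+1}|}{\alpha_k\beta_k|\Omega_k|}-1\Bigr|\leq2^{-k}.
\]
All $u_k$ have the same affine boundary values, so $\int_\Omega\ell(\nabla u_k)\,\dif x$ does not depend on $k$. By~\eqref{eq:near-staircase}, both $\F[u_k,\Omega]$ and $\|\nabla u_k\|_{\LL^1}$ are bounded. Hence $(u_k)$ converges uniformly and weakly* in $\BV$ to some $u$.

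The ratio $|\Omega_k|/\pi_k$ has a positive finite limit. By~(2), $|\Omega_k|\to0$ and $|\Omega_k|A_k\to c'e_1\otimes e_1$ with $c'>0$. Outside $\Omega_k$ we have $u=u_k$, so $\nabla u=\nabla u_k$ almost everywhere there. Thus
\[
Du_k=\nabla u\,\mathcal{L}^n\mres(\Omega\setminus\Omega_k)+A_k\,\mathcal{L}^n\mres\Omega_k.
\]
The first term converges in norm to $\nabla u\,\mathcal{L}^n$, so the second converges weakly* to $D^su$. As $\Omega_k\subset\Omega_{12}\Subset\Omega$, it follows that $D^su=(e_1\otimes e_1)|D^su|$ and $|D^su|(\Omega)=c'$. Finally,
\[
\F[u_k,\Omega]=\int_{\Omega\setminus\Omega_k}f(\nabla u)\,\dif x+|\Omega_k|\,|A_k|\,\frac{f(A_k)}{|A_k|}.
\]
By monotone convergence $f(\nabla u)$ is integrable, and $f(A_k)/|A_k|$ is bounded by~(1). This yields~\eqref{eq:energy}.
\end{proof}

For the staircase defined at the beginning of this section, the convergence of $\prod_k(1-k^{-2})$ shows that
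\begin{equation}\label{eq:mass}
\pi_kT_k\to c>0\quad\text{if }\kappa=0,\qquad\qquad\pi_kb_k\to c>0\quad\text{if }\kappa=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=0$ and let $g$ be given by Proposition~\ref{prop:biconvex}. Apply Proposition~\ref{prop:extension} to the biconvex function $g^+$, and set $f(A):=|A|+F(A)$. Then $f$ is quasiconvex and satisfies~\eqref{eq:growth}.

Let $A=(t,Y,Z)$ have rank one. We use the bound $f\geq g^++\Theta$. If $Z\neq0$, then $f^\infty(A)=\infty$ by the growth of $\Theta$. If $Z=0$ and $t\leq0$, this follows from Proposition~\ref{prop:biconvex}(3). If $Z=0$ and $t>0$, then $Y=0$ and Proposition~\ref{prop:biconvex}(2) applies.

At the nodes $g^+$ vanishes, so $f(A)+|A|\leq C\br{A}\leq2Ct$ there. Since $A_k/T_k\to e_1\otimes e_1$, \eqref{eq:mass} gives the second hypothesis of Lemma~\ref{lem:staircase}. That lemma provides the map $u$.
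\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no-representation}]
Suppose that $f_1$ and $f_2$ exist. Testing with $v=0$ and with the map $u$ of Theorem~\ref{thm:main}, we find $f_1(0)<\infty$ and $f_2(e_1\otimes e_1)<\infty$. For $s>0$, the piecewise constant maps $v_k(x):=sk^{-1}\lfloor kx_1\rfloor e_1$ therefore satisfy $\F_*[v_k,\Omega]\leq C(1+s)$, with $C$ independent of $k$ and $s$. They converge uniformly to $v(x):=sx_1e_1$. Choose $w_k\in\WW^{1,q}_{\mathrm{loc}}(\Omega;\R^N)$ with $\|w_k-v_k\|_{\LL^1}\leq1/k$ and $\F[w_k,\Omega]\leq C(1+s)+1$. Since $f(A)\geq|A|$, we have $w_k\starconv v$ in $\BV$. By Theorem~\ref{thm:kristensen},
\[
|\Omega|\,f(s\,e_1\otimes e_1)\leq\F_*[v,\Omega]\leq C(1+s)+1\qquad\text{for all }s>0.
\]
This contradicts $f^\infty(e_1\otimes e_1)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $\kappa=1$, let $g$ be given by Proposition~\ref{prop:biconvex}, and let $F$ be its extension to $\R^{(N-1)\times n}$ from Proposition~\ref{prop:extension}. For $A\in\R^{N\times n}$ denote the first row by $A^1$ and the matrix of the remaining rows by $A'$. The function
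\[
f(A):=|A|+\bigl(|A^1|+F(A')\bigr)^+
\]
is quasiconvex and satisfies~\eqref{eq:growth}, and $f^\infty(e_1\otimes\nu)=2|\nu|$.

We lift the nodes to $\R^{N\times n}$ by adding the first row $b_ke_1$ to $A_k$, $\hat A_k$ and $B_k$, and the first row $0$ to $\hat B_k$. We keep their names. Since $b_k=\beta_kb_{k+1}$, the relations~\eqref{eq:splitting} persist. Both directions still have rank one, because $B_k-\hat A_k$ has zero first row and $A_{k+1}-\hat B_k$ is supported in the first column. By Proposition~\ref{prop:biconvex}(1), every lifted node satisfies $|A^1|+g(A')\leq0$, and hence
\[
f(A)\leq|A|+C\br{A'}\leq C'(A_{11}+A_{21}).
\]
Moreover, $\br{A_k'}\leq2T_k=2^{1-k}b_k$. Thus $A_k/b_k\to e_1\otimes e_1$ and $f(A_k)/|A_k|\to1$. In view of~\eqref{eq:mass}, Lemma~\ref{lem:staircase} yields a map $u$ with $D^su=(e_1\otimes e_1)|D^su|\neq0$ and
\[
\F_*[u,\Omega]\leq\int_\Omega f(\nabla u)\,\dif x+|D^su|(\Omega)=\overline{\F}[u,\Omega]-|D^su|(\Omega)<\infty.\qedhere
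\]
\end{proof}

\section{Lower semicontinuity under logarithmic growth}

We now turn to Theorem~\ref{thm:lsc}. Lemma~\ref{lem:scales} selects scales at which the polar of $Du$ is almost constant in a weak sense, with an explicit rate. Lemma~\ref{lem:flat} shows that $u$ is almost one-directional at those scales. Lemma~\ref{lem:periodic} converts this into an energy estimate whose error is linear in the rate.

Throughout this section
\[
R:=3\sqrt n+1,\qquad\lambda_j:=(j!)^{n+1}.
\]

\begin{lemma}[Choice of scales]\label{lem:scales}
Let $u\in\BV(\Omega;\R^N)$ and $P:=\frac{\dif Du}{\dif|Du|}$. For $|D^su|$-almost every $x_0$ there are an infinite set $J\subset\mathbb{N}$ and, for $j\in J$, radii $r_j\to0$ and matrices $P_j\to P(x_0)$ with $|P_j|\leq1$ such that the following holds. Put
\[
v(y)=v_j(y):=\frac{u(x_0+r_jy)}{\lambda_jr_j},\qquad\varepsilon:=j^{-1/2}.
\]
Then there are a cube $Q\supset B(0,R)$ and finitely many disjoint cubes $Q_i\subset Q$ with
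\begin{gather}
|Dv|\bigl(\overline{B(0,1)}\bigr)\geq1,\qquad|Dv|(Q)\leq C,\qquad\sum_i|Q_i|\leq C\varepsilon^{2n+2},\label{eq:scales-1}\\
|Dv|\Bigl(Q\setminus\bigcup_iQ_i\Bigr)+\sum_i\bigl|Dv(Q_i)-P_j|Dv|(Q_i)\bigr|\leq C\varepsilon.\label{eq:scales-2}
\end{gather}
The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Extend $Du$ by zero to $\R^n$ and let $m:=|Du|$. Fix a grid. Let $\mathcal{S}_j$ be the family of its maximal cubes $K$ with $m(K)>\lambda_j|K|$, and let $U_j$ be their union. Every cube of $\mathcal{S}_{j+1}$ lies in a cube of $\mathcal{S}_j$. Define $M_j:=Du(K)/m(K)$ on each $K\in\mathcal{S}_j$, and $M_j:=P$ outside $U_j$. Then $M_j$ is the orthogonal projection of $P$ in $\LL^2(m)$ onto the functions that are constant on each cube of $\mathcal{S}_j$. These subspaces increase with $j$, so
\[
\sum_j\int|M_{j+1}-M_j|^2\,\dif m\leq\|m\|.
\]
Let $G_j$ be the sum, over the $3^n$ grids, of the functions $|M_{j+1}-M_{j-1}|^2+\mathbf{1}_{U_{j-1}\setminus U_{j+1}}$. Then $\sum_j\int G_j\,\dif m<\infty$, and in particular $\liminf_jj\int G_j\,\dif m=0$.

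Let $E_j$ be the union of all cubes $K$ of side length at most $1$, from any grid, such that $\int_KG_j\,\dif m>m(K)/j$. Passing to the maximal such cubes in each grid, we get $m(E_j)\leq3^nj\int G_j\,\dif m$. By Fatou's lemma, the set $J:=\{j:\ x_0\notin E_j\}$ is infinite for $m$-almost every $x_0$.

\textit{Step 2.} Fix such an $x_0$ at which, in addition, $r^{-n}m(B(x_0,r))\to\infty$ and~\eqref{eq:besicovitch} holds for $\mu=Du$. This is the case $|D^su|$-almost everywhere. Put
\[
r_j:=\sup\bigl\{r>0:\ m\bigl(\overline{B(x_0,r)}\bigr)\geq\lambda_jr^n\bigr\}.
\]
Then $0<r_j^n\leq\|m\|/\lambda_j$, and
\begin{equation}\label{eq:doubling}
m\bigl(\overline{B(x_0,r_j)}\bigr)\geq\lambda_jr_j^n,\qquad m\bigl(\overline{B(x_0,r)}\bigr)<\lambda_jr^n\quad\text{for }r>r_j.
\end{equation}
We discard finitely many elements of $J$ when necessary. For $j\in J$ choose a cube $K\supset B(x_0,Rr_j)$ of side length at most $Cr_j$ from one of the grids, and work in that grid. By~\eqref{eq:doubling}, $m(K)>\lambda_{j-1}|K|$. Hence $K$ lies in a cube of $\mathcal{S}_{j-1}$, and $M_{j-1}$ has a constant value $P_j$ on $K$. Again by~\eqref{eq:doubling}, every cube $K'\supset K$ satisfies $m(K')\leq C\lambda_j|K'|\leq\lambda_{j+1}|K'|$. So the cubes $K_i\in\mathcal{S}_{j+1}$ that meet $K$ are contained in $K$, and
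\[
\sum_i|K_i|\leq\frac{m(K)}{\lambda_{j+1}}\leq Cj^{-n-1}r_j^n.
\]
Since $x_0\in K\setminus E_j$, we have $\int_KG_j\,\dif m\leq\varepsilon^2m(K)$. Thus $m(K\setminus\bigcup_iK_i)\leq\varepsilon^2m(K)$ and, by the Cauchy--Schwarz inequality,
\[
\sum_i|Du(K_i)-P_j\,m(K_i)|\leq\int_K|M_{j+1}-M_{j-1}|\,\dif m\leq\varepsilon\,m(K).
\]
Keep finitely many of the $K_i$, so that the others carry mass at most $\varepsilon\,m(K)$. Rescaling $K$ and the $K_i$ now gives~\eqref{eq:scales-1} and~\eqref{eq:scales-2}. The same estimates show that $|P_j-Du(K)/m(K)|\leq C\varepsilon$. Finally, $Du(K)/m(K)\to P(x_0)$ by~\eqref{eq:besicovitch} and~\eqref{eq:doubling}.
\end{proof}

The proof of the next lemma is a quantitative form of the argument of De Philippis and Rindler~\cite{DePhilippisRindler16}, which combines the weak-type estimate with the positivity of $|Dv|$. A related refinement for the divergence operator is due to Bate and Weigt~\cite{BateWeigt25}.

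\begin{lemma}[Flatness]\label{lem:flat}
Let $v$, $P_j$ and $\varepsilon\leq1/4$ be as in Lemma~\ref{lem:scales}. There are a unit vector $\nu\in\R^n$ and a continuous map $p\colon(-3,3)\to\R^N$ such that, in orthonormal coordinates with $e_1=\nu$,
\[
|P_j-(P_j\nu)\otimes\nu|+\int_{(-3,3)^n}|v(y)-p(y_1)|\,\dif y\leq C\varepsilon|\log\varepsilon|.
\]
The constant $C$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
After orthogonal changes of coordinates in $\R^n$ and $\R^N$, the matrix $P_j$ is diagonal with entries $1\geq s_1\geq s_2\geq\dots\geq0$. We take $\nu:=e_1$. Write $m:=|Dv|\mres Q$ and $\sigma:=Dv\mres Q-P_jm$. Let $c_i$ and $d_i$ be the center and the diameter of $Q_i$. By~\eqref{eq:scales-1}, $\sum_id_i^n\leq C\varepsilon^{2n+2}$, and in particular $d_i\leq C\varepsilon^2$.

If $\zeta$ is a function with $\|\zeta\|_{\CC^1}\leq C$, then $\sum_i|(\zeta\sigma)(Q_i)|\leq C\varepsilon$ by~\eqref{eq:scales-2}. Setting $\sigma_i:=(\zeta\sigma)\mres Q_i-(\zeta\sigma)(Q_i)\delta_{c_i}$ for $i\geq1$, we obtain a decomposition
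\begin{equation}\label{eq:decomposition}
\zeta\sigma=\sigma_0+\sum_{i\geq1}\sigma_i,\qquad\|\sigma_0\|\leq C\varepsilon,\qquad\sum_{i\geq1}\|\sigma_i\|\leq C,
\end{equation}
in which each $\sigma_i$, $i\geq1$, has mean zero and is concentrated on $Q_i$.

\textit{Step 1.} We show that $s_2\leq C\varepsilon|\log\varepsilon|$, and may assume $s_2>0$. For $l\in\{1,2\}$ and $k\neq l$, the identity $\partial_kD_lv^l=\partial_lD_kv^l$ reads
\[
s_l\,\partial_km=\partial_l\sigma_{lk}-\partial_k\sigma_{ll}\qquad\text{in }B(0,R),
\]
where $\sigma_{lk}$ are the entries of $\sigma$. For $k=1$ we use it with $l=2$. For $k\geq2$ we use it with $l=1$ and multiply by $s_2/s_1\leq1$. This gives $s_2\nabla m=\Div(L\sigma)$ for a linear map $L\colon\R^{N\times n}\to\R^{n\times n}$ with $|L|\leq C$. Fix $\zeta\in\CC_c^\infty(B(0,2);[0,1])$ with $\zeta=1$ on $\overline{B(0,1)}$. Then
\[
s_2\nabla(\zeta m)=\Div(L\zeta\sigma)+\tau\quad\text{in }\R^n,\qquad\|\tau\|\leq C,
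\]
where $\tau$ is a vector measure supported in $B(0,2)$. We indicate convolution with $\eta_\rho$ by a subscript $\rho$, and choose $\rho\leq\min_id_i$ so small that all supports stay in $B(0,2)$. Taking the divergence and convolving with the Newtonian kernel, we arrive at
\begin{equation}\label{eq:identity}
s_2(\zeta m)_\rho=\mathcal{T}(\zeta\sigma)_\rho+z,\qquad\mathcal{T}:=\Delta^{-1}\Div\Div L,\qquad z:=\Delta^{-1}\Div\tau_\rho.
\end{equation}
The kernel defining $z$ is $O(|y|^{1-n})$, so $z$ has norm at most $C$ in $\LL^{1+1/n}(B(0,3))$.

Test~\eqref{eq:identity} with a fixed $\psi\in\CC_c^\infty(B(0,3);[0,1])$ that equals $1$ on $B(0,2)$. The left-hand side gives at least $s_2$ by~\eqref{eq:scales-1}. The $\CC^1$-norm of $(\mathcal{T}^*\psi)_\rho$ is at most $C$, so by~\eqref{eq:decomposition} the first term on the right contributes at most $C\varepsilon$. Hence
\begin{equation}\label{eq:s2}
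s_2\leq C\varepsilon+\int_{B(0,3)}|z|\,\dif y.
\end{equation}
To estimate $z$, let $U:=\bigcup_iB(c_i,d_i/\varepsilon)$, so that $|U|\leq C\varepsilon^{n+2}$. By~\eqref{eq:scales-2}, \eqref{eq:tail} and~\eqref{eq:decomposition},
\[
\int_{\R^n\setminus U}\Bigl((\zeta m)_\rho+\sum_{i\geq1}|\mathcal{T}(\sigma_i)_\rho|\Bigr)\,\dif y\leq C\varepsilon.
\]
We apply~\eqref{eq:weak-type} to $(\sigma_0)_\rho$ and conclude from~\eqref{eq:identity} that $|\{|z|>s\}|\leq C\varepsilon/s+C\varepsilon^{n+2}$ for all $s>0$. For $s\geq\varepsilon^{-n}$ we use the bound in $\LL^{1+1/n}$ instead. This yields
\[
\int_{B(0,3)}|z|\,\dif y\leq C\varepsilon+C\int_\varepsilon^{\varepsilon^{-n}}\Bigl(\frac{\varepsilon}{s}+\varepsilon^{n+2}\Bigr)\dif s+C\int_{\varepsilon^{-n}}^\infty s^{-1-1/n}\,\dif s\leq C\varepsilon|\log\varepsilon|.
\]
Together with~\eqref{eq:s2}, this bounds $s_2$ and hence $|P_j-(P_j\nu)\otimes\nu|$.

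\textit{Step 2.} Now use~\eqref{eq:decomposition} with $\zeta=1$. Since $\|\sigma_i*\eta_\varepsilon\|_{\LL^1}\leq Cd_i\varepsilon^{-1}\|\sigma_i\|$ for $i\geq1$, we have $\|\sigma*\eta_\varepsilon\|_{\LL^1}\leq C\varepsilon$. Consequently,
\[
\int_{(-3,3)^n}\Bigl(|v-v*\eta_\varepsilon|+\sum_{k\geq2}|\partial_k(v*\eta_\varepsilon)|\Bigr)\dif y\leq C\varepsilon+Cs_2.
\]
Let $p(y_1)$ be the mean of $v*\eta_\varepsilon$ over $\{y_1\}\times(-3,3)^{n-1}$. The Poincar\'e inequality on these slices completes the proof.
\end{proof}

Next we repeat an almost one-directional map periodically, as in~\cite{AmbrosioDalMaso92}. The resulting jumps are removed by mollification with a variable radius, a technique introduced into this context by Fonseca and Mal\'y~\cite{FonsecaMaly97}.

\begin{lemma}[Periodic extension]\label{lem:periodic}
Let $f\geq0$ be quasiconvex and satisfy~\eqref{eq:log-growth}. Let $\Lambda\geq1$, $T\geq10$ and $1/T\leq\delta\leq1/10$. Suppose that $w\in\CC^\infty([-3,3]^n;\R^N)$ satisfies
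\[
\int_{(-3,3)^n}|\nabla w|\,\dif y\leq\Lambda T,\qquad\int_{(-3,3)^n}|w(y)-p(y_1)|\,\dif y\leq\Lambda\delta T
\]
for some continuous $p$. Then for all $z$ in a subset of $(0,1)^n$ of measure at least $1/2$, the cube $Q:=z+(-3,2)^n$ satisfies
\[
|Q|\,f(b\otimes e_1)\leq\int_Qf(\nabla w)\,\dif y+C\delta T\log^\gamma T,\qquad b:=\frac{1}{|Q|}\int_Q\partial_1w\,\dif y.
\]
The constant $C$ depends only on $n$, $N$, $M$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $d(y)$ be the distance from $y$ to $\partial Q+5\mathbb{Z}^n$. By Fubini's theorem and Chebyshev's inequality, for a set of $z$ of measure at least $1/2$ we have
\begin{equation}\label{eq:good-cube}
\int_{\partial Q}|w(y)-p(y_1)|\,\dif\mathcal{H}^{n-1}+\int_{Q\cap\{d<2\delta\}}|\nabla w|\,\dif y\leq C\delta T.
\end{equation}
Fix such a $z$. Let $\bar w$ be the map that equals $w$ in $Q$ and for which $\bar w(y)-by_1$ is $Q$-periodic. We regard $D\bar w$ as a measure on the torus $\R^n/5\mathbb{Z}^n$. Across the faces orthogonal to $e_k$, $k\geq2$, the jump of $\bar w$ is $w(y+5e_k)-w(y)$ up to sign, and has $\LL^1$-norm at most $C\delta T$ by~\eqref{eq:good-cube}. Across the faces orthogonal to $e_1$ it is $w(y+5e_1)-w(y)-5b$. This function has mean zero and is within $C\delta T$ of a constant in $\LL^1$, so it obeys the same bound. Therefore $|D\bar w|(\{d<2\delta\})\leq C\delta T$.

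We apply the weak-type estimate for the one-dimensional maximal function to the image of $|D\bar w|\mres\{d<2\delta\}$ under $d$. It provides a level $s\in(\delta/2,\delta)$ such that
\begin{equation}\label{eq:good-level}
|D\bar w|(\{s-\rho<d<s\})\leq CT\rho\qquad\text{for all }\rho>0.
\end{equation}
Set $\varrho:=\frac14(s-d)^+$ and
\[
\tilde w(y):=\int\bar w(y+\varrho(y)x)\,\eta_1(x)\,\dif x.
\]
Then $\tilde w(y)-by_1$ is $Q$-periodic, and $\tilde w=\bar w$ on $\{d\geq s\}$. On $\{d>s/2\}$ the map $\tilde w$ is locally Lipschitz, because the balls $B(y,\varrho(y))$ stay away from the jumps. On $\{d<s\}$ it is locally Lipschitz because $\varrho>0$, and there
\[
|\nabla\tilde w(y)|\leq C\varrho(y)^{-n}|D\bar w|(B(y,\varrho(y))).
\]
For $k\geq0$ consider the layer $N_k:=\{2^{-k-1}s<s-d\leq2^{-k}s\}$ in the torus. It has measure at most $C2^{-k}\delta$. For $y\in N_k$ the radius $\varrho(y)$ is comparable to $2^{-k}\delta$, and $B(y,\varrho(y))\subset\{0<s-d<2^{1-k}s\}$. By~\eqref{eq:good-level}, Fubini's theorem and $\delta\geq1/T$,
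\[
\int_{N_k}|\nabla\tilde w|\,\dif y\leq C2^{-k}\delta T,\qquad|\nabla\tilde w|\leq C(2^kT)^n\quad\text{a.e.\ in }N_k.
\]
Quasiconvexity and~\eqref{eq:log-growth} now give
\[
|Q|\,f(b\otimes e_1)\leq\int_Qf(\nabla\tilde w)\,\dif y\leq\int_Qf(\nabla w)\,\dif y+C\delta T\sum_{k\geq0}2^{-k}(k+\log T)^\gamma,
\]
which implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
Let $(u_h)$ be a sequence as in~\eqref{eq:relaxation}. We may assume that $\F[u_h,\Omega]$ has a finite limit. It suffices to bound this limit from below by $\overline{\F}[u,\Omega']$ for all open sets $\Omega'\Subset\Omega$. Since $\F$ is strongly continuous on $\WW^{1,q}$, we may thus shrink $\Omega$, mollify, and assume that the $u_h$ are smooth. Along a subsequence,
\[
f(\nabla u_h)\,\mathcal{L}^n\starconv\mu,\qquad|\nabla u_h|\,\mathcal{L}^n\starconv\hat\mu
\]
for finite positive measures $\mu,\hat\mu$ on $\Omega$, and $\mu(\Omega)\leq\lim_h\F[u_h,\Omega]$. Write $m:=|Du|$ and $P:=\frac{\dif Du}{\dif m}$. We show that $\mu$ dominates each of the mutually singular measures $f(\nabla u)\mathcal{L}^n$ and $f^\infty(P)|D^su|$.

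\textit{Regular points.} By Theorem~\ref{thm:kristensen}, $\mu(B)\geq\int_Bf(\nabla u)\,\dif x$ for every ball $B\Subset\Omega$ with $\mu(\partial B)=0$. Differentiation gives $\mu\geq f(\nabla u)\mathcal{L}^n$.

\textit{Singular points.} Fix a point $x_0$ as in Lemma~\ref{lem:scales} at which $P(x_0)$ has rank one and~\eqref{eq:besicovitch} holds for each of the measures $\mu$, $\hat\mu$ and $Du$. We have to show that $\frac{\dif\mu}{\dif m}(x_0)\geq f^\infty(P(x_0))$.

Let $j\in J$ be large and let $\nu_j$ be the vector from Lemma~\ref{lem:flat}. We work in the coordinates of that lemma; an orthogonal change of coordinates affects neither quasiconvexity nor~\eqref{eq:log-growth}. The maps $w_h(y):=u_h(x_0+r_jy)/r_j$ converge to $\lambda_jv_j$ in $\LL^1$ as $h\to\infty$. By~\eqref{eq:besicovitch} and~\eqref{eq:scales-1},
\[
\limsup_{h\to\infty}\int_{(-3,3)^n}|\nabla w_h|\,\dif y\leq r_j^{-n}\hat\mu(B(x_0,Rr_j))\leq C\lambda_j,
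\]
where from now on $C$ may depend on $x_0$. Hence, for all large $h$, Lemma~\ref{lem:periodic} applies to $w_h$ with
\[
T:=\lambda_j,\qquad\delta:=j^{-1/2}\log j,
\]
and with $\Lambda$ independent of $h$ and $j$. The set of $z$ for which its conclusion holds for infinitely many $h$ has measure at least $1/2$. Choose $z$ in this set so that the boundary of the cube $K_j:=x_0+r_j(z+(-3,2)^n)$ is a null set for $\mu+\hat\mu$. Letting $h\to\infty$ along the corresponding subsequence and using $\log\lambda_j\leq Cj\log j$, we obtain
\begin{equation}\label{eq:final}
|K_j|\,f(A_j)\leq\mu(K_j)+C\lambda_jr_j^n\,j^{\gamma-1/2}(\log j)^{1+\gamma},\qquad A_j:=\frac{(Du(K_j)\nu_j)\otimes\nu_j}{|K_j|}.
\end{equation}

We have $\overline{B(x_0,r_j)}\subset K_j\subset B(x_0,Rr_j)$, so~\eqref{eq:scales-1} gives
\[
\lambda_jr_j^n\leq m(K_j)\leq m(B(x_0,Rr_j))\leq C\lambda_jr_j^n.
\]
Therefore $t_j:=m(K_j)/|K_j|\to\infty$ as $j\to\infty$ in $J$, and by~\eqref{eq:besicovitch},
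\[
\frac{\mu(K_j)}{m(K_j)}\to\frac{\dif\mu}{\dif m}(x_0),\qquad\frac{Du(K_j)}{m(K_j)}\to P(x_0).
\]
Since also $P_j\to P(x_0)$ and $P_j-(P_j\nu_j)\otimes\nu_j\to0$, it follows that $A_j/t_j\to P(x_0)$. Divide~\eqref{eq:final} by $m(K_j)$. The error term tends to zero because $\gamma<1/2$. The matrices $A_j$ have rank at most one, so the monotonicity in~\eqref{eq:monotone} yields, for every $s>0$,
\[
\frac{\dif\mu}{\dif m}(x_0)\geq\limsup_{j\to\infty}\frac{f(A_j)-f(0)}{t_j}\geq\lim_{j\to\infty}\frac{f(sA_j/t_j)-f(0)}{s}=\frac{f(sP(x_0))-f(0)}{s}.
\]
As $s\to\infty$, the right-hand side increases to $f^\infty(P(x_0))$.
\end{proof}

\end{document}
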